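\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dir}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[The reducing subspace problem]{The reducing subspace problem for the Dirichlet space via de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reducing subspace problem for the Dirichlet space asks for which symbols $\varphi$ the multiplication operator $M_\varphi$ is reducible. The answer was known for monomials and for finite Blaschke products of order at most seven. We solve the problem for every nonconstant multiplier: $M_\varphi$ is reducible if and only if $\varphi$ is a function of $\psi^m$, where $m\geqslant 2$ and $\psi$ is a finite Blaschke product vanishing at the origin. We also determine all the reducing subspaces, for both of the usual norms. As an application, a Blaschke product of prime order $p$ gives a reducible operator only if it is a M\"obius transform of $z^p$.
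\end{abstract}

\maketitle

\section{Reducing subspace problem for the Dirichlet space}

The reducing subspaces of a multiplication operator reflect the way in which its symbol covers its range. For a finite Blaschke product $B$ acting on the Bergman space, this relation is well understood. Douglas, Sun and Zheng \cite{DSZ} expressed the operators commuting with $M_B$ and $M_B^*$ through the local inverses of $B$, and Douglas, Putinar and Wang \cite{DPW} proved that these operators form an abelian algebra. In that setting $M_B$ is reducible as soon as $B$ has order at least two (see the monograph \cite{GH}). On the Dirichlet space reducibility is exceptional, and progress has been made one order at a time. Stessin and Zhu \cite{SZ} treated the monomials. Order two is due to Zhao \cite{Z} and to Chen and Lee (see \cite[Section 1]{L}). Luo \cite{L} showed that distinct minimal reducing subspaces of $M_B$ are orthogonal, and settled the orders three and four. Gu, Luo and Xiao \cite{GLX} settled the orders five, six and seven, using local inverses and a comparison with the Bergman space. To the best of our knowledge, the problem has remained open for all higher orders and for general multipliers.

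Let $\D$ be the open unit disc, $\T$ the unit circle, and $dA$ the area measure divided by $\pi$. For holomorphic functions $f,g$ on $\D$, put
\[
D(f,g)=\int_\D f'\,\overline{g'}\,dA,\qquad D(f)=D(f,f).
\]
The \emph{Dirichlet space} $\Dir$ consists of those $f$ for which $D(f)<\infty$, with the norm $\|f\|^2=\|f\|^2_{H^2}+D(f)$. A \emph{multiplier} is a function $\varphi$ such that $\varphi\Dir\subseteq\Dir$. It belongs to $H^\infty\cap\Dir$ and defines a bounded operator $M_\varphi f=\varphi f$. A closed subspace \emph{reduces} $M_\varphi$ if the orthogonal projection onto it commutes with $M_\varphi$. The operator is \emph{reducible} if it has a reducing subspace other than $\{0\}$ and $\Dir$.

\begin{problem*}
Find all multipliers $\varphi$ for which $M_\varphi$ is reducible on $\Dir$, and describe the reducing subspaces.
\end{problem*}

Part of our argument resembles the work of Chavan, Ghara and Reza \cite{CGR} on a different question, the subnormality of the Cauchy dual of a $2$-isometry $T$. They write the defect $T^*T-I$ as an integral over $\T$, and use a Fej\'er-Riesz factorization to pass to a de Branges-Rovnyak space with rational symbol. Uniqueness in a moment problem then yields finitely many orthogonality relations (see \cite[Sections 4 and 6]{CGR}). If $B$ is a finite Blaschke product, then $M_B$ is a $2$-isometry on $\Dir$, and three analogous steps reduce the problem above to a single orthogonality relation in $\C^n$. We solve this relation with the help of a theorem of Pakovich and Muzychuk \cite{PM}. General multipliers are reached by carrying Thomson's commutant theorem \cite{T} over to $\Dir$.

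\section{Main results}

Let $\Dir_0=\{f\in\Dir: f(0)=0\}$, with the inner product $D(\cdot,\cdot)$. The map $f\mapsto zf$ is a unitary from $\Dir$ onto $\Dir_0$ which commutes with every $M_\varphi$. We may therefore describe the reducing subspaces in $\Dir_0$, where the formulas are simpler.

Call $(\psi,m)$ an \emph{admissible pair} for $\varphi$ if $\psi$ is a finite Blaschke product with $\psi(0)=0$, $m\geqslant2$ is an integer, and
\[
\varphi(z)=h\big(\psi(z)^m\big),\qquad z\in\D,
\]
for some $h\in H^\infty$. Put
\[
\N(\psi,m)=\bigvee\{\psi^k: k\geqslant1,\ m\nmid k\}\subseteq\Dir_0 .
\]
Let $\N_\varphi$ be the closed span of these spaces over all admissible pairs, with $\N_\varphi=\{0\}$ if there is no such pair.

Now let $B$ be a Blaschke product of order $n\geqslant1$, and let $\Sigma\subset\D$ be the finite set of its critical values in $\D$. Choose a smooth $2\pi n$-periodic parametrization $\zeta(t)$ of $\T$ such that $B(\zeta(t))=e^{it}$. We label the branches $\rho_j$ of $B^{-1}$ near $1$ by
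\[
\rho_j(e^{it})=\zeta(t+2\pi j),\qquad j\in\Z_n .
\]
Continuation along loops in $\overline\D\setminus\Sigma$ permutes the branches. The resulting permutations of $\Z_n$ form the \emph{monodromy group} $G$, which acts on $\C^n$ by permuting coordinates. The loop $\T$ shows that $G$ contains the cycle $j\mapsto j+1$. For $f$ holomorphic on $\D$, write
\[
\mathbf f(w)=\big(f(\rho_j(w))\big)_{j\in\Z_n}\in\C^n .
\]
To a $G$-invariant subspace $W$ of $\C^n$ we attach the closed subspace
\[
\Dir_W=\{f\in\Dir:\ \mathbf f(w)\in W\text{ for all }w\in\D\text{ near }1\}.
\]
Fix a path $\gamma$ from $1$ to $B(0)$ which, apart from its endpoints, lies in $\D\setminus\Sigma$. Let
\[
C=\{j\in\Z_n:\ \rho_j\to0\text{ along }\gamma\},\qquad
W_0=\{\one_{gC}:g\in G\}^\perp,
\]
where $\one_S$ is the indicator vector of $S$. Thus $W_0$ is the largest $G$-invariant subspace orthogonal to $\one_C$.

\begin{theorem}\label{main}
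Let $\varphi$ be a nonconstant multiplier of $\Dir$. Then $M_\varphi$ is reducible if and only if $\varphi$ has an admissible pair.

More precisely, there is a finite Blaschke product $B$ such that $\varphi$ is a holomorphic function of $B$ and $M_\varphi$, $M_B$ have the same commutant. For any such $B$, of order $n$, the following hold on $\Dir_0$.
\begin{enumerate}
\item[(i)] The reducing subspaces of $M_\varphi$ are the spaces $\Dir_W$, where $W$ is a $G$-invariant subspace of $W_0$, and their orthogonal complements.
\item[(ii)] $\Dir_{W_0}=\N_\varphi$.
\item[(iii)] The minimal reducing subspaces are $\Dir_0\ominus\N_\varphi$ and the spaces $\Dir_W$ with $W\subseteq W_0$ irreducible under $G$. They are mutually orthogonal, there are at most $n$ of them, and every reducing subspace is a sum of some of them.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\varphi$ is a finite Blaschke product, one can take $B=\varphi$. On the Bergman space every $G$-invariant subspace of $\C^n$ gives a reducing subspace (cf.\ \cite{DSZ,DPW}). The whole difference between the two spaces is thus the relation $W\perp\one_C$.
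\end{remark}

The criterion is often easy to check.

\begin{corollary}\label{cor}
Let $\varphi$ be a nonconstant multiplier of $\Dir$.
\begin{enumerate}
\item[(i)] If $\varphi'(0)\neq0$, then $M_\varphi$ is irreducible.
\item[(ii)] If $\varphi$ is a finite Blaschke product, then $M_\varphi$ is reducible if and only if $\varphi=h\circ\psi^m$ for some $m\geqslant2$ and finite Blaschke products $h,\psi$ with $\psi(0)=0$.
\item[(iii)] If $\varphi$ is a Blaschke product of prime order $p$, then $M_\varphi$ is reducible if and only if $\varphi(z)=h(z^p)$ for an automorphism $h$ of $\D$.
\end{enumerate}
\end{corollary}

Reducing subspaces depend on the inner product, and part of the literature uses the norm $\|f\|_1^2=|f(0)|^2+D(f)$. The answer has the same form there.

\begin{theorem}\label{other}
Let $\varphi$ and $B$ be as in Theorem \ref{main}. The reducing subspaces of $M_\varphi$ on $(\Dir,\|\cdot\|_1)$ are the spaces $\Dir_W$, where $W$ is a $G$-invariant subspace of $W_0$, and their orthogonal complements in $(\Dir,\|\cdot\|_1)$. In particular, $M_\varphi$ is reducible on this space if and only if $\varphi$ has an admissible pair.
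\end{theorem}

Section 3 produces the Blaschke product $B$ (Theorem \ref{commutant}). Section 4 derives the orthogonality relation (Theorem \ref{orth}). In Section 5 we solve that relation and prove Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{other} is proved in Section 6.

\section{Commutants of multiplication operators}

We use the following known results. For $f\in\Dir$, let $[f]$ denote the closure in $\Dir$ of the polynomial multiples of $f$.
\begin{enumerate}
\item[(F1)] If $\varphi\in H^\infty$ is nonconstant, then the inner factor of $\varphi-\lambda$ is a Blaschke product for all $\lambda$ outside a set of logarithmic capacity zero, hence for almost every $\lambda\in\C$ (Rudin \cite{R}).
\item[(F2)] If $f$ is outer, $\varepsilon>0$ and $f,f^\varepsilon\in\Dir$, then $[f]=[f^\varepsilon]$ (Richter and Sundberg \cite[Theorem 4.3]{RS}). Also, $[z-a]=\Dir$ for $|a|\geqslant1$ (Brown and Shields \cite{BS}).
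\item[(F3)] Let $\varphi\in H^\infty$ be nonconstant, and suppose that the inner factor of $\varphi-\varphi(a)$ is a finite Blaschke product for uncountably many $a\in\D$. Then $\varphi=h\circ B$, where $h\in H^\infty$ and $B$ is a finite Blaschke product such that multiplication by $\varphi$ and multiplication by $B$ have the same commutant on $H^2$ (Thomson \cite{T}; see also Cowen \cite{C}).
\end{enumerate}

The first lemma shows that (F3) applies to every nonconstant multiplier of $\Dir$.

\begin{lemma}\label{range}
Let $\varphi$ be a nonconstant multiplier of $\Dir$. For almost every $\lambda\in\C$, the inner factor $b$ of $\varphi-\lambda$ is a finite Blaschke product with simple zeros (possibly a constant), and the closure of $(\varphi-\lambda)\Dir$ is $b\Dir$.
\end{lemma}

\begin{proof}
Let $n_\varphi(w)$ be the number of solutions of $\varphi(z)=w$ in $\D$. Then $\int_\C n_\varphi\,dA=D(\varphi)<\infty$. By (F1) and the Hardy-Littlewood maximal theorem, almost every $\lambda$ has the following properties: it is not a critical value, $n_\varphi(\lambda)<\infty$, the function $\varphi-\lambda$ has no singular inner factor, and
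\begin{equation}\label{max}
\int_{|w-\lambda|<t}n_\varphi\,dA\leqslant c_\lambda t^2,\qquad t>0 .
\end{equation}
Fix such a $\lambda$. Then $\varphi-\lambda=bF$, where $b$ is a finite Blaschke product with simple zeros and $F$ is bounded and outer.

Choose an annulus $A=\{r_0<|z|<1\}$ on which $|b|\geqslant1/2$. On $A$ the function $b'/b$ is bounded, $|F|\leqslant2|\varphi-\lambda|$, and
\[
(F^\varepsilon)'=\varepsilon F^\varepsilon\Big(\frac{\varphi'}{\varphi-\lambda}-\frac{b'}{b}\Big).
\]
Hence, for $0<\varepsilon\leqslant1$,
\[
\int_A|(F^\varepsilon)'|^2dA\leqslant
c\,\varepsilon^2\Big(1+\int_\C n_\varphi(w)|w-\lambda|^{2\varepsilon-2}dA(w)\Big),
\]
with $c$ independent of $\varepsilon$. Summing \eqref{max} over dyadic annuli centred at $\lambda$ shows that the last integral is $O(1/\varepsilon)$. The integral of $|(F^\varepsilon)'|^2$ over $\D\setminus A$ is $O(\varepsilon^2)$. Thus $F^\varepsilon\in\Dir$ for $0<\varepsilon\leqslant1$, and $F^\varepsilon\to1$ in $\Dir$ as $\varepsilon\to0$.

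By (F2), $[F]=\Dir$, so the closure of $(\varphi-\lambda)\Dir$ contains $b\Dir$. The reverse inclusion holds because $b\Dir$ is the space of all functions in $\Dir$ vanishing at the zeros of $b$.
\end{proof}

The next proof follows Thomson's plan of analytically continuing a local formula for a commuting operator. For the Bergman space version, see \cite{GH}.

\begin{theorem}\label{commutant}
Let $\varphi$ be a nonconstant multiplier of $\Dir$, and let $X$ be a bounded operator on $\Dir$.
\begin{enumerate}
\item[(i)] If $\varphi$ is a function of a finite Blaschke product $\chi$ and $X$ commutes with $M_\chi$, then $X$ commutes with $M_\varphi$.
\item[(ii)] Let $B$ be given by \textup{(F3)}. If $X$ commutes with $M_\varphi$, then $X$ commutes with $M_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $z\in\D$, consider the bounded functional $\ell_z(f)=(Xf)(z)$.

(i) The functional $\ell_z$ annihilates $(\chi-\chi(z))\Dir$. If $\chi(z)$ is not a critical value, then $\ell_z$ is therefore a combination of evaluations at points of $\chi^{-1}(\chi(z))$. On this set $\varphi$ equals $\varphi(z)$. So $X(\varphi f)(z)=\varphi(z)(Xf)(z)$ for all but finitely many $z$, and hence for all $z$.

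(ii) We may assume that $X\neq0$, so that $\ell_z=0$ only for $z$ in a discrete set. The functional $\ell_z$ annihilates $(\varphi-\varphi(z))\Dir$. By Lemma \ref{range}, there are an integer $N\geqslant1$ and an uncountable set $Z\subseteq\D$ such that, for $z\in Z$,
\begin{equation}\label{local}
\ell_z(f)=\sum_{j=1}^Nc_j(z)f(w_j(z)),\qquad c_j(z)\neq0,\quad \varphi(w_j(z))=\varphi(z),
\end{equation}
with distinct points $w_j(z)\in\D$.

The function $\Delta(z)=\det\big(\ell_z(w^{i+j})\big)_{0\leqslant i,j<N}$ is holomorphic on $\D$. By Vandermonde's formula it does not vanish on $Z$. For $z$ in the domain $\Omega=\{\Delta\ne0\}$, there is a unique monic polynomial $Q_z(w)$ of degree $N$ such that $\ell_z(w^iQ_z)=0$ for $0\leqslant i<N$. Its coefficients are holomorphic on $\Omega$. For $z\in Z$ we have $Q_z(w)=\prod_j(w-w_j(z))$, and so
\[
\ell_z(Q_zf)=0,\qquad f\in\Dir .
\]
By the identity theorem this holds for every $z\in\Omega$.

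For $z\in\Omega$, all zeros of $Q_z$ lie in $\D$. Indeed, suppose that $Q_z=(w-a)R$ with $|a|\geqslant1$. By (F2), $\ell_z(Rf)=0$ for every $f\in\Dir$. As $R$ has degree $N-1$, this contradicts $\Delta(z)\neq0$. Consequently the coefficients of $Q_z$ are bounded and extend holomorphically to $\D$. We keep the notation $w_j(z)$ for the zeros of $Q_z$, and set
\[
(Yf)(z)=\sum_{j=1}^Nf(w_j(z)),\qquad z\in\Omega .
\]

We claim that $Y$ is bounded on $H^2$. Let $f$ be a polynomial and let $u$ be the Poisson integral of $|f|^2$, which is the real part of a polynomial. Then $Yf$ extends holomorphically to $\D$, the function $H(z)=\sum_ju(w_j(z))$ extends harmonically to $\D$, and $|Yf|^2\leqslant NH$. Fix $z_0\in\Omega$. Harnack's inequality, applied to $H$ and then to $u$, gives
\[
\|Yf\|_{H^2}^2\leqslant NH(0)\leqslant cH(z_0)\leqslant c'u(0)=c'\|f\|^2_{H^2},
\]
with constants independent of $f$. This proves the claim.

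By \eqref{local}, $Y(\varphi f)=\varphi\,Yf$ on $Z$, and hence on $\D$. Now (F3) gives $Y(Bf)=B\,Yf$ for all $f\in H^2$. Evaluating at $z\in Z$, we get $B(w_j(z))=B(z)$ for every $j$. By \eqref{local} again, $X(Bf)=B\,Xf$ on $Z$, and hence on $\D$.
\end{proof}

\section{The reducing subspace problem for finite Blaschke products}

Fix a Blaschke product $B$ of order $n$, with the notation of Section 2. Let $W$ be a $G$-invariant subspace of $\C^n$. The orthogonal projection $P_W$ onto $W$ commutes with $G$. So, for $f$ holomorphic on $\D$, the rule $\mathbf g=P_W\mathbf f$ defines a single-valued holomorphic function $g$ on $\D\setminus B^{-1}(\Sigma)$. This function is bounded near the omitted points and extends across them. We write $g=\Pi_Wf$. A change of variables gives
\[
D(f,g)=\int_\D\inp{\mathbf f'(w)}{\mathbf g'(w)}\,dA(w),\qquad f,g\in\Dir,
\]
where the integrand does not depend on the labelling of the branches. Hence $\Pi_W$ is an idempotent on $\Dir$ with range $\Dir_W$, which commutes with $M_B$ and is symmetric for the form $D$. By polynomial interpolation, $W=\{\mathbf f(w):f\in\Dir_W\}$ for each $w\in\D$ near $1$. In particular, $\Dir_W$ determines $W$.

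The following converse is where the resemblance to \cite{CGR} appears. For $\Dir_0$, a description by local inverses can also be reached through the Bergman space, which is the route of \cite{L,GLX}.

\begin{lemma}\label{rigid}
Let $\mathcal E$ be $\Dir$ or $\Dir_0$. Let $P$ be a linear idempotent on $\mathcal E$ which commutes with $M_B$ and satisfies $D(Pf,g)=D(f,Pg)$ for all $f,g\in\mathcal E$. Then $P=\Pi_W|_{\mathcal E}$ for some $G$-invariant subspace $W$.
\end{lemma}

\begin{proof}
For $f,g$ holomorphic near $\overline\D$ we have $D(f,g)=\frac1{2\pi i}\int_\T\overline g\,df$. Since $zB'/B=|B'|$ on $\T$, the defect of $M_B$ is the form
\begin{equation}\label{defect}
[f,g]:=D(Bf,Bg)-D(f,g)=\int_\T f\,\overline g\,|B'|\,\frac{|dz|}{2\pi}.
\end{equation}
By density, \eqref{defect} holds on $\Dir$. Put $\epsilon=0$ if $\mathcal E=\Dir$ and $\epsilon=1$ if $\mathcal E=\Dir_0$. The completion of $\mathcal E$ for $[\cdot,\cdot]$ is $z^\epsilon H^2$. The idempotent $P$ is symmetric for this form. It therefore extends to an orthogonal projection on $(z^\epsilon H^2,[\cdot,\cdot])$ commuting with the isometry $M_B$.

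If $a_1,\dots,a_n$ are the zeros of $B$, then $|B'|=\sum_j(1-|a_j|^2)|1-\overline{a_j}z|^{-2}$ on $\T$. By the Fej\'er-Riesz theorem, $|B'|=|r|^2$ on $\T$ for a rational function $r$ with no zeros or poles in $\overline\D$. The map $f\mapsto z^{-\epsilon}rf$ is a unitary from $(z^\epsilon H^2,[\cdot,\cdot])$ onto $H^2$. So the orthogonal complement of the range of $M_B$ is
\[
E=z^\epsilon r^{-1}\mathcal H(B),
\]
where $\mathcal H(B)=H^2\ominus BH^2$ is the de Branges-Rovnyak space of $B$. The space $E$ has dimension $n$, consists of rational functions with no poles in $\overline\D$, and is invariant under $P$. Choose an orthonormal basis $f_1,\dots,f_n$ of $E$ and an integer $s$ such that $Pf_k=f_k$ for $k\leqslant s$ and $Pf_k=0$ for $k>s$. The functions $B^pf_k$, $p\geqslant0$, form an orthonormal basis of $(z^\epsilon H^2,[\cdot,\cdot])$.

Put $v_k(t)=\big(f_k(\zeta(t+2\pi j))\big)_{j\in\Z_n}$. The functions $\inp{v_k}{v_l}$ and $\inp{v_k'}{v_l}$ are smooth and $2\pi$-periodic. For $p,q\geqslant0$,
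\begin{align*}
[B^pf_k,B^qf_l]&=\frac1{2\pi}\int_0^{2\pi}e^{i(p-q)t}\inp{v_k}{v_l}\,dt,\\
D(B^pf_k,B^qf_l)&=\frac1{2\pi}\int_0^{2\pi}e^{i(p-q)t}\big(p\inp{v_k}{v_l}-i\inp{v_k'}{v_l}\big)\,dt .
\end{align*}
The first expression equals $\delta_{pq}\delta_{kl}$. The second vanishes when $k\leqslant s<l$, because $P$ is symmetric for $D$. A continuous periodic function is determined by its trigonometric moments, and so
\[
\inp{v_k}{v_l}=\delta_{kl}\quad(1\leqslant k,l\leqslant n),\qquad
\inp{v_k'}{v_l}=0\quad(k\leqslant s<l).
\]
Thus, for $k\leqslant s$, the derivative $v_k'$ is a combination of $v_1,\dots,v_s$ with smooth coefficients.

Let $W$ be the span of $v_1(0),\dots,v_s(0)$. If $y\perp W$, the functions $\inp{v_k}{y}$, $k\leqslant s$, solve a homogeneous linear differential system with zero initial values, and hence vanish. It follows that $v_1(t),\dots,v_s(t)$ span $W$ for all $t$, and that the remaining $v_l(t)$ lie in $W^\perp$. By the identity theorem, $\mathbf f_k(w)\in W$ for $k\leqslant s$ and $\mathbf f_l(w)\in W^\perp$ for $l>s$, whenever $w$ is near $1$. These relations persist under analytic continuation. Since the vectors $\mathbf f_k(1)$, $k\leqslant s$, span $W$, this subspace is $G$-invariant.

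We now have $P=\Pi_W$ on every function $B^pf_k$. The span of these functions is dense in $z^\epsilon H^2$, the operator $P$ is continuous there, and convergence in $H^2$ implies pointwise convergence. Hence $P=\Pi_W$ on $\mathcal E$.
\end{proof}

\begin{theorem}\label{orth}
Let $W$ be a $G$-invariant subspace of $\C^n$. Then $\Pi_W\Dir_0\subseteq\Dir_0$ if and only if $\one_C\perp W$ or $\one_C\in W$. In the first case $\Dir_W\subseteq\Dir_0$. Consequently, the reducing subspaces of $M_B$ on $\Dir_0$ are the spaces $\Dir_W$, where $W\subseteq W_0$ is $G$-invariant, and their orthogonal complements.
\end{theorem}

\begin{proof}
For $a\in B^{-1}(B(0))$, let $C_a$ be the set of indices $j$ such that $\rho_j\to a$ along $\gamma$. Thus $C_0=C$. Let $\sigma\in G$ come from the loop which follows $\gamma$, turns once around $B(0)$ and returns. Near each $a$ the map $B$ is a power map in suitable coordinates, so the sets $C_a$ are exactly the orbits of $\sigma$.

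Along $\gamma$, the vector $\mathbf f$ tends to $\sum_af(a)\one_{C_a}$. Applying this to $f$ and to $\Pi_Wf$, we obtain
\begin{equation}\label{value}
|C|\,(\Pi_Wf)(0)=\sum_af(a)\inp{\one_{C_a}}{P_W\one_C}.
\end{equation}
Hence $\Pi_W$ preserves $\Dir_0$ if and only if $P_W\one_C\perp\one_{C_a}$ for every $a\neq0$. The vector $P_W\one_C$ is fixed by $\sigma$, so it is a combination of the vectors $\one_{C_a}$. The condition therefore says that $\one_C$ is an eigenvector of $P_W$, that is, $\one_C\perp W$ or $\one_C\in W$. If $\one_C\perp W$, then \eqref{value} shows that the range of $\Pi_W$ lies in $\Dir_0$.

By Lemma \ref{rigid} and the discussion before it, the orthogonal projections on $\Dir_0$ commuting with $M_B$ are the restrictions of those $\Pi_W$ which preserve $\Dir_0$. Since $I-\Pi_W=\Pi_{W^\perp}$, the last assertion follows.
\end{proof}

\section{Proof of the main theorem and some consequences}

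It remains to compute $W_0$. Let $\mathcal L$ be the set of divisors $d$ of $n$ such that $G$ permutes the residue classes modulo $d$. It is closed under least common multiples and greatest common divisors, since these correspond to the meet and the join of invariant partitions. Let $V_d\subseteq\C^n$ be the space of $d$-periodic vectors. For $d\in\mathcal L$, put
\[
U_d=V_d\ominus\sum\{V_e:\ e\in\mathcal L,\ e\mid d,\ e\neq d\}.
\]
In their solution of the polynomial moment problem, Pakovich and Muzychuk proved the following for every permutation group $G$ of $\Z_n$ containing $j\mapsto j+1$ (see \cite[Theorem 3.1]{PM}).
\begin{enumerate}
\item[(F4)] Every $G$-invariant subspace of $\mathbb Q^n$ is a direct sum of some of the spaces $U_d\cap\mathbb Q^n$, $d\in\mathcal L$.
\end{enumerate}
The spaces $W_0$ and $U_d$ are defined by rational equations. Hence $W_0$ is a sum of spaces $U_d$ orthogonal to $\one_C$. The next lemma finds out when this orthogonality can occur. It depends on the fact that $C$ is a single orbit of an element $\sigma\in G$.

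\begin{lemma}\label{comb}
Let $d\in\mathcal L$ satisfy $U_d\perp\one_C$, and let $C'$ be the image of $C$ in $\Z_d$. Then there is a proper divisor $e\in\mathcal L$ of $d$ such that $C'$ contains a whole residue class modulo $e$.
\end{lemma}

\begin{proof}
Since $U_1$ consists of the constant vectors, $d>1$. Regard $V_d$ as the space of functions on $\Z_d$, a set on which $G$ acts. The set $C'$ is an orbit of $\sigma$, and all fibres of the map $C\to C'$ have the same size. Thus every function in $U_d$ has sum zero over $C'$.

Let $e_1,\dots,e_\nu$ be the maximal elements, for divisibility, among the proper divisors of $d$ in $\mathcal L$. Let $K_i=e_i\Z_d$, a subgroup of order $m_i=d/e_i>1$. Then $U_d$ consists of the functions having sum zero over every coset of every $K_i$. For $i\neq j$, maximality gives $\operatorname{lcm}(e_i,e_j)=d$. So the numbers $m_i$ are pairwise coprime, and the sum $K=K_1+\dots+K_\nu$ is direct. Since $\mathcal L$ is closed under greatest common divisors, $G$ permutes the cosets of any sum of some of the $K_i$.

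Fix $x\in C'$ and identify $x+K$ with $K_1\times\dots\times K_\nu$, so that $x$ corresponds to $0$. The powers of $\sigma$ which preserve $x+K$ form a cyclic group. Let $\tau$ be a generator. Then $C'\cap(x+K)$ is the $\tau$-orbit of $0$. For each $i$, the map $\tau$ permutes the cosets of $\sum_{j\ne i}K_j$, so it acts coordinatewise: $\tau=(\tau_1,\dots,\tau_\nu)$. Let $l_i$ be the length of the $\tau_i$-orbit of $0$, and put
\[
I=\{i:l_i=m_i\},\qquad M=\operatorname{lcm}\{l_j:j\notin I\},
\]
with $M=1$ if every index belongs to $I$.

We claim that $\gcd(M,m_i)=1$ for some $i\in I$. Suppose not. For $j\notin I$, choose $y_j\in K_j$ outside the $\tau_j$-orbit of $0$. For $i\in I$, the permutation $\tau_i^M$ is not transitive, so we can choose $y_i\in K_i$ outside the $\tau_i^M$-orbit of $0$. Suppose that $\tau^k(0)$ lies in the box $\prod_{i=1}^\nu\{0,y_i\}$. Its coordinates outside $I$ must be $0$, so $M$ divides $k$. Then its coordinates in $I$ are $0$ as well. Thus the box meets $C'$ only at $0$. Define
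\[
u=(\delta_0-\delta_{y_1})\otimes\dots\otimes(\delta_0-\delta_{y_\nu})
\]
on $x+K$, and $u=0$ elsewhere. This function has sum zero over every coset of every $K_i$, so $u\in U_d$. Its sum over $C'$ is $1$, a contradiction.

Take $i\in I$ as in the claim, and let $M'=M\prod_{j\in I\setminus\{i\}}m_j$. Then $\tau_j^{M'}(0)=0$ for every $j\neq i$. On the other hand, $\tau_i^{M'}$ is transitive on $K_i$, because $\gcd(M',m_i)=1$. Hence $x+K_i\subseteq C'$, and we may take $e=e_i$.
\end{proof}

We now translate this into a statement about functions. The first paragraph of the proof is the classical correspondence between invariant partitions and factorizations, which goes back to Ritt.

\begin{lemma}\label{power}
Let $d\in\mathcal L$ satisfy $U_d\perp\one_C$. Then $\Dir_{U_d}\subseteq\N(\psi,m)$ for some pair $(\psi,m)$ admissible for $B$.
\end{lemma}

\begin{proof}
For $k\in\mathcal L$, the rule
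\[
\psi_k(\rho_i(w))=\prod_{j\equiv i\ (\mathrm{mod}\ k)}\rho_j(w)
\]
is compatible with the action of $G$. It defines a holomorphic function $\psi_k$ on $\D$, continuous on $\overline\D$, which is unimodular on $\T$ with winding number $n/k$. So $\psi_k$ is a Blaschke product of order $n/k$. Taking $i\in C$ and letting $w$ run along $\gamma$, we see that $\psi_k(0)=0$. For $w\notin\Sigma$, the $n/k$ distinct points $\rho_j(w)$, $j\equiv i\pmod k$, form a full fibre of $\psi_k$. Hence $\mathbf f$ takes its values in $V_k$ if and only if $f$ is a holomorphic function of $\psi_k$. In particular, $B$ is such a function.

Let $e$ be given by Lemma \ref{comb}, and put $\psi=\psi_d$ and $m=d/e\geqslant2$. Then $\psi_e=\beta\circ\psi$, where $\beta$ is a Blaschke product of order $m$ with $\beta(0)=0$. Choose $j_1,\dots,j_m\in C$ which are congruent modulo $e$ and distinct modulo $d$. The $m$ distinct points $\psi(\rho_{j_l}(w))$ form a full fibre of $\beta$, and all of them tend to $0$ along $\gamma$. So $0$ is the only zero of $\beta$, and $\psi_e=c\,\psi^m$ with $|c|=1$. Thus $(\psi,m)$ is admissible for $B$.

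Let $f\in\Dir_{U_d}$. Since $U_d\subseteq V_d$, we have $f=F\circ\psi$, and $F\in\Dir$ because $D(f)=(n/d)D(F)$. Since $U_d\perp V_e$, we have $\sum_{\omega^m=1}F(\omega z)=0$. So the Taylor series of $F$ contains only powers $z^k$ with $m\nmid k$. It follows that $f\in\N(\psi,m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of $B$ follows from Lemma \ref{range}, (F3) and Theorem \ref{commutant}. For any such $B$, the operators $M_\varphi$ and $M_B$ have the same reducing subspaces. So (i) follows from Theorem \ref{orth}. In particular, every reducing subspace is contained in $\Dir_{W_0}$ or contains $\Dir_0\ominus\Dir_{W_0}$. The sum of the cyclic shifts of $\one_C$ is a nonzero constant vector, so $W_0$ is orthogonal to the constant vectors. Since $\varphi$ is a function of $B$, this gives
\begin{equation}\label{nonzero}
0\neq\varphi-\varphi(0)\in\Dir_0\ominus\Dir_{W_0}.
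\end{equation}

(ii) A pair admissible for $B$ is admissible for $\varphi$. So (F4) and Lemma \ref{power} give $\Dir_{W_0}\subseteq\N_\varphi$.

Conversely, let $(\psi,m)$ be admissible for $\varphi$. For $g\in\Dir_0$, put $g_\psi(w)=\sum_{\psi(z)=w}g(z)$, with multiplicities counted. A change of variables gives $D(g,\psi^k)=D(g_\psi,w^k)$. Hence $g\perp\N(\psi,m)$ if and only if $g_\psi$ is a function of $w^m$. Since $(\psi^mg)_\psi=w^mg_\psi$, this property is preserved under multiplication by $\psi^m$. The space $\N(\psi,m)$ is itself invariant under this multiplication, so it reduces $M_{\psi^m}$. By Theorem \ref{commutant}(i) it reduces $M_\varphi$. The same criterion shows that $\varphi-\varphi(0)\perp\N(\psi,m)$. In view of \eqref{nonzero}, $\N(\psi,m)$ cannot contain $\Dir_0\ominus\Dir_{W_0}$. It is therefore contained in $\Dir_{W_0}$.

(iii) The cyclic shift on $\C^n$ has simple eigenvalues. So every $G$-invariant subspace is spanned by characters of $\Z_n$. Distinct irreducible subspaces are therefore orthogonal, and every invariant subspace is a sum of irreducible ones. As $\dim W_0\leqslant n-1$, part (iii) follows from (i), (ii) and \eqref{nonzero}.

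Finally, by (i) and \eqref{nonzero}, $M_\varphi$ is reducible if and only if $\Dir_{W_0}\ne\{0\}$. By (ii), this happens exactly when $\varphi$ has an admissible pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\varphi=h\circ\psi^m$ with $(\psi,m)$ admissible. Then $\varphi'(0)=0$. If $\varphi$ is a finite Blaschke product, then $h$ is a proper self-map of $\D$, hence a finite Blaschke product, and $\deg\varphi=m\deg h\deg\psi$. If this number is prime, then $\deg h=\deg\psi=1$, and $\psi$ is a rotation. All three statements now follow from Theorem \ref{main}.
\end{proof}

\begin{example}
Let $\psi(z)=z(z-\alpha)/(1-\overline\alpha z)$ with $0<|\alpha|<1$, and let $\varphi=\psi^m$ with $m\geqslant2$. Suppose that $(\chi,k)$ is admissible for $\varphi$. Comparing zeros, we see that the zeros of $\chi$ lie in $\{0,\alpha\}$ and have a common multiplicity $a$, with $ka\mid m$. The case $\chi=cz^a$ is impossible, since no nontrivial rotation preserves $\{0,\alpha\}$. So $\chi=c\psi^a$, and hence $\N_\varphi=\N(\psi,m)$. This space is the orthogonal sum of
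\[
\N_s=\bigvee\{\psi^{s+jm}:j\geqslant0\},\qquad s=1,\dots,m-1 .
\]
The argument with $g_\psi$ above shows that each $\N_s$ reduces $M_\varphi$. Take $B=\varphi$. The branches $\psi\circ\rho_j$ are constant multiples of one another, so the vectors $\mathbf f(w)$, $f\in\N_s$, lie on one line. Hence $\N_s$ is minimal, and $M_\varphi$ has exactly $m$ minimal reducing subspaces.
\end{example}

\section{The Dirichlet space with the norm $\|\cdot\|_1$}

For this norm $M_B$ is no longer a $2$-isometry. The extra term in its moments is a geometric sequence, and it can be separated from the others, much as the contributions of the poles are separated in \cite[Section 4]{CGR}.

\begin{proof}[Proof of Theorem \ref{other}]
The norms $\|\cdot\|$ and $\|\cdot\|_1$ are equivalent, so $M_\varphi$ and $M_B$ still have the same commutant. Let $P$ be an orthogonal projection on $(\Dir,\|\cdot\|_1)$ commuting with $M_B$. By \eqref{defect},
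\[
\inp{B^kf}{B^kg}_1=|B(0)|^{2k}f(0)\overline{g(0)}+D(f,g)+k\,[f,g],\qquad k\geqslant0,
\]
where $0^0=1$. For each $k$, the operator $P$ is symmetric for the form on the left. The sequences $(|B(0)|^{2k})$, $(1)$ and $(k)$ are linearly independent. Hence $P$ is symmetric for $D$ and for the form $f(0)\overline{g(0)}$ separately. The first symmetry and Lemma \ref{rigid} give $P=\Pi_W$. The second, with $g=1$, gives $P\Dir_0\subseteq\Dir_0$. By Theorem \ref{orth}, either $W$ or $W^\perp$ is contained in $W_0$.

Conversely, let $W\subseteq W_0$ be $G$-invariant. The range of $\Pi_W$ lies in $\Dir_0$, so
\[
\inp{\Pi_Wf}{g}_1=D(\Pi_Wf,g)=D(f,\Pi_Wg)=\inp{f}{\Pi_Wg}_1 .
\]
Thus $\Dir_W$ reduces $M_B$, and hence $M_\varphi$. The last assertion follows from Theorem \ref{main}(ii).
\end{proof}

\end{document}
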